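# A Phase-Locked ¹⁷¹Yb⁺ Quantum Magnetometer with Heisenberg Scaling under Magnetic Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** The non-harmonic response of a microwave-dressed ¹⁷¹Yb⁺ ion to a strong radio frequency (RF) field has so far been decoded by Bayesian inference or neural networks. We show that retuning the two microwave tones gives a closed-form decoder and a better scaling of the precision. When the tones are phase-locked to the target, one dressed level crosses the microwave detuning $\nu$ exactly at the RF Rabi frequency $\sqrt{2\nu(\nu-q)}$, where $q$ is the quadratic Zeeman shift. This holds for every Zeeman offset and every microwave amplitude. A search for the crossing with single shots has root-mean-square error $O(1/T)$ in total time $T$, over any bounded range of amplitudes above zero, even under bounded adversarial magnetic noise. This scaling is optimal, and we prove that no estimator reaches it with the usual resonant dressing. The results are analytical and hold in the rotating-wave model, for noise that is constant within each shot.

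## Introduction

Quantum sensors are useful only while the signal can be told apart from the drift of their surroundings. In ¹⁷¹Yb⁺, two resonant microwave (MW) tones create a qubit protected from magnetic noise [1], which serves as an RF magnetometer for weak targets [2]. Stronger targets distort its response. Bayesian inference [3] and neural networks (NNs) [4] can decode the distorted signal. Chen *et al.* [5] demonstrated this experimentally with single shots, for RF Rabi frequencies up to about 1.6 times the MW Rabi frequency. Their accuracy is empirical and is tied to the training range.

Other works improve the protection itself. Huang *et al.* [6] add RF pulses that are stronger than the target. Magic dressing cancels finitely many derivatives of a transition frequency with respect to the field [7,8]. General criteria for Heisenberg scaling under slow noise have been derived for weak coupling [9] and for infinitely fast control [10], with an ancilla in general. To our knowledge, none of these gives an error $O(1/T)$ for this sensor with noise and drive of fixed finite strength.

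In this article, we obtain such an error with one ion, bounded MW fields and no RF control field. The starting point is an exact identity that turns the ion into a null detector for the RF amplitude. We also prove that the gain cannot be obtained by better processing of the data of Refs. [3–5].

## Results

### The quantum sensor

We use the levels of Ref. [5]: the singlet $|0\rangle$ and the triplet $|\acute0\rangle,|\pm1\rangle$, with frequencies $\omega_j$. Define $|B\rangle,|D\rangle=(|1\rangle\pm|-1\rangle)/\sqrt2$, and

$$q=\omega_{\acute0}-\tfrac12(\omega_1+\omega_{-1})>0 .$$

The target has known frequency $\omega_{\rm tg}$, known phase, and unknown Rabi frequency $a\equiv\Omega_{\rm tg}\in[a_{\min},a_{\max}]$, where $0<a_{\min}<a_{\max}$.

The MW tones have Rabi frequency $\Omega$ and frequencies $\omega_{\acute0}-\omega_0-\nu\pm\omega_{\rm tg}$, with $\nu>q$. Their beat is therefore locked to $2\omega_{\rm tg}$. We choose their phases so that they couple $|0\rangle$ to $|D\rangle$, while the target couples $|\acute0\rangle$ to $|B\rangle$. In the ordered basis $|\acute0\rangle,|B\rangle,|D\rangle,|0\rangle$, the rotating-wave Hamiltonian is, up to an overall sign (Supplementary Note 1),

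$$K=\begin{pmatrix}0&g&0&0\\ g&q&\varepsilon&0\\ 0&\varepsilon&q&m\\ 0&0&m&\nu\end{pmatrix},\qquad g=\frac a{\sqrt2},\quad m=\frac{\Omega}{\sqrt2}. \tag{1}$$

Here $\varepsilon$ is the Larmor frequency minus $\omega_{\rm tg}$. It is the sum of a chosen bias $\Delta$ and the magnetic noise. Both RF transitions are retained, and the ratios of $a$, $\Omega$ and $q$ are arbitrary.

It is convenient to encode the amplitude in

$$x=\tfrac12\Big(q+\sqrt{q^2+2a^2}\Big),\qquad\text{so that}\qquad a=\sqrt{2x(x-q)} . \tag{2}$$

The amplitude range becomes an interval $I=[x_{\min},x_{\max}]$, on which $da/dx\le L\equiv\sqrt{2+q^2/a_{\min}^2}$.

**Theorem 1.** *For every $\varepsilon$ and every $m\ne0$, the second largest eigenvalue $\lambda_*$ of $K$ lies between $\nu$ and $x$. It equals $\nu$ if and only if $x=\nu$. If $m^2=q\nu$, then $0$ is also an eigenvalue, for every $\varepsilon$ and $a$.*

Noise can thus reduce the beat frequency $\lambda_*-\nu$, but it can neither change its sign nor move its zero. Once the zero is found, Eq. (2) gives the amplitude.

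### Measurement setup

The values of $\varepsilon$ and $m$ are constant during a shot. Between shots they may change arbitrarily within the bounds given below, and may depend on all earlier outcomes.

MW pulses on the three transitions out of $|0\rangle$ implement any unitary on the four levels in a bounded time. As in the preparation and readout stages of Ref. [5], the target is switched off during these pulses. We allow pulse and detection errors to change each outcome probability by at most $\eta$.

A shot uses two orthonormal states $|f_1\rangle,|f_2\rangle$ and a uniformly random sign. It prepares $(|f_1\rangle\pm|f_2\rangle)/\sqrt2$, exposes the ion for a time $t$, and tests for $(|f_1\rangle\pm e^{i\theta}|f_2\rangle)/\sqrt2$ with the same sign. In both scenarios below, for $x,\nu\in I$ with $|x-\nu|\le r_0$, the test succeeds with probability

$$P=\tfrac12\big[1+\sin\big(\kappa s\,(x-\nu)\,t\big)\big]+\mathcal E,\qquad 0.88\le\kappa\le1.14,\quad |\mathcal E|\le\tfrac19+\eta . \tag{3}$$

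The slope $s$ and the radius $r_0$ are known. The quantities $\kappa$ and $\mathcal E$ depend on the noise, but their bounds hold for **all** $t$.

### Scenario i: Arbitrarily weak microwave drive

Set $\Delta=0$ and take a nominal MW coupling $0<\hat m\le q/2$. Any available drive can be turned down to meet this condition. Let $\hat v_*,\hat v_1,\hat v_2,\hat v_3$ be the eigenvectors of $K$ at $\varepsilon=0$, $m=\hat m$ and $g=\hat g\equiv\sqrt{\nu(\nu-q)}$, where $\hat v_*$ has eigenvalue $\nu$.

Take $f_1=\hat v_*$ and $f_2=\hat v_1$. After each third of the exposure, apply the unitary $C$ that fixes $\hat v_*$ and cycles the other three vectors. The last $C$ is absorbed into the readout. Cycling populations is a known multilevel echo [11]; here one level is left out of the cycle.

One branch stays at $\lambda_*$, and the other samples the remaining three eigenvalues equally. Since $\operatorname{tr}K=2q+\nu$, the relative phase is

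$$t\lambda_*-\tfrac t3(\operatorname{tr}K-\lambda_*)=\big(\nu-\tfrac23q\big)t+\tfrac43(\lambda_*-\nu)\,t . \tag{4}$$

At $x=\nu$ this is independent of both $\varepsilon$ and $m$. We set $\theta=(\nu-2q/3)t+\pi/2$.

**Proposition 1.** *Let $h=(x_{\max}-q)/2$ and $\Gamma=\sqrt{h^2+\hat m^2}-h$. Suppose that $|\varepsilon|+|m-\hat m|\le\Gamma/70$ in every shot. Then Eq. (3) holds with $s=4/3$ whenever $|g-\hat g|\le\min(q/50,\Gamma/10)$. In particular, one can take $r_0=(\sqrt2/L)\min(q/50,\Gamma/10)$.*

There is no restriction on $a_{\max}/\Omega$, although the guaranteed noise tolerance shrinks as this ratio grows. The parameters of Ref. [5] are $\omega_{\rm tg}=2\pi\times10.03$ MHz, hence $q=2\pi\times7.96$ kHz, with $\Omega=2\pi\times5.5$ kHz and $a_{\max}=2\pi\times10$ kHz. They satisfy $\hat m\le q/2$ and give $\Gamma/70=2\pi\times33$ Hz.

### Scenario ii: Arbitrarily strong magnetic noise

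Now assume a stable MW amplitude, set to $m^2=q\nu$, and a bias $\Delta>0$. At $x=\nu$ the spectrum of $K$ is

$$0,\qquad \nu,\qquad q\pm\sqrt{\nu^2+\varepsilon^2}.$$

Two levels are then independent of the Zeeman offset to all orders, and no echo is needed. Take $f_1,f_2$ to be the eigenvectors with eigenvalues $\nu,0$ at $g=\hat g$ and $\varepsilon=\Delta$. Set $\theta=\nu t+\pi/2$.

**Proposition 2.** *Suppose that $|\varepsilon-\Delta|\le\Delta/25$ in every shot. Then Eq. (3) holds with*

$$s=\Big[1+\frac{\Delta^2}{q(2\nu-q)}\Big]^{-1},\qquad r_0=\frac{\min(q,\;x_{\min}-q)}{50}.$$

Noise of any amplitude $\sigma$ is covered by taking $\Delta\ge25\sigma$, at the cost of a smaller slope. The bias used in Ref. [5] is $\Delta=q$, which tolerates $\sigma=2\pi\times0.3$ kHz. The drive $\Omega=\sqrt{2q\nu}$ does not depend on the noise and grows only as $\sqrt a$ at large $a$. It lies between $2\pi\times11.2$ and $2\pi\times13.9$ kHz over the range of Ref. [5].

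### Precision of the estimate

Let $\delta(T)$ be the root-mean-square error in $a$, maximized over the amplitude range and the allowed noise. The time $T$ includes cooling, pulses and readout.

**Theorem 2.** *Under the assumptions of either proposition, there is $\eta_0>0$, independent of $T$, such that for $\eta\le\eta_0$ the search described in Methods satisfies*

$$\limsup_{T\to\infty}\,T\,\delta(T)\le\frac{860\,L}{s_{\min}},\qquad s_{\min}=\min_{\nu\in I}s . \tag{5}$$

*If $x$ is known beforehand to within $3r_0/4$, then $\eta\le1/16$ suffices. Conversely, every protocol has $\delta(T)\ge\pi/(8T)$ for large $T$, even without noise and with arbitrary controls and ancillas.*

For comparison, consider the resonant dressing of Refs. [2–5]. Its tones have fixed amplitude and are resonant with $|0\rangle\leftrightarrow|\pm1\rangle$, and the target is resonant with $|\acute0\rangle\leftrightarrow|1\rangle$.

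**Theorem 3.** *Use resonant dressing, and let the magnetic offset be drawn independently in each shot from any probability density, however narrow. Allow the initial state, exposure time and final measurement of each shot to be chosen adaptively. Then every estimator has $T\,\delta(T)\to\infty$, on every amplitude range.*

Noise with a density supported within the bounds of Proposition 1 or 2 falls under both theorems. For such noise, the error of the phase-locked sensor divided by that of any NN or Bayesian decoder of the resonant sensor tends to zero.

## Discussion

The constant in Eq. (5) is not optimized and is far from the lower bound. The local sensitivity is much closer to the quantum limit. In Scenario i, an ideal shot at the null has Fisher information

$$F=\frac{16}{9}\,\frac{a^2}{q^2+2a^2}\,t^2 .$$

This tends to $8t^2/9$ for strong targets, compared with the absolute maximum $2t^2$. It exceeds the value $t^2/2$ of the harmonic regime of Ref. [2] once $a>0.81q$. For weak targets it is smaller, so at short times the conventional scheme remains preferable there.

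For 251 shots of 6 ms, the projection-noise limit $(251F)^{-1/2}/2\pi$ is 13, 3.0 and 2.1 Hz at $a/2\pi=0.7542$, 4.2265 and 8.3689 kHz. The standard deviations in Table II of Ref. [5] at these amplitudes are 69, 59 and 153 Hz. This comparison only indicates the room available, since the measured values include technical errors and a search over the full range. The two methods can also be combined. With the parameters above, Proposition 1 accepts a trial amplitude that is wrong by up to $2\pi\times0.22$ kHz, so an NN estimate is a natural starting point.

Some limits of the model should be kept in view. Equation (1) omits off-resonant terms of order $(a^2+\Omega^2)/\omega_{\rm tg}$. It also omits the variation of $q$ and of the clock frequency with the noise, which is of order $q\sigma/\omega_{\rm tg}\approx10^{-3}\sigma$. These effects, and noise that varies within a shot, will eventually end the $1/T$ scaling in a real ion.

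Like Ref. [5], we assume a known RF phase. It is known that this phase selects the dressed state being driven when one RF field addresses both transitions [12]. Here a phase error $\chi$ replaces $a$ by $a\cos\chi$ in the null condition, for all $\varepsilon$ and $m$ (Supplementary Note 1). It therefore enters only at second order.

## Methods

### Adaptive search

We use overlapping intervals, with more repetitions in the early stages. This is the strategy of robust phase and frequency estimation [13,14], applied here to the null. Decrease $r_0$ if necessary so that $2r_0\le|I|$.

Suppose that $x$ lies in a known subinterval of $I$ of half-width $r_1\le r_0$. At stage $k=1,\dots,k_f$, let $\nu$ be the midpoint of the current interval and $r_k=r_1(3/4)^{k-1}$ its half-width.

1. Take $n_k=15(k_f-k+1)$ shots with $t=2/(s r_k)$.
2. If more than half succeed, keep $[\nu-r_k/2,\nu+r_k]$. Otherwise keep $[\nu-r_k,\nu+r_k/2]$.

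The estimate of $a$ is Eq. (2) evaluated at the final midpoint.

**Proof of Eq. (5).** A stage can discard $x$ only if $|x-\nu|>r_k/2$. In that case the sine in Eq. (3) has an argument of modulus between $0.88$ and $2.28$. It therefore has the sign of $x-\nu$ and modulus at least $3/4$. Conditionally on the past, each shot votes correctly with probability at least

$$\tfrac12+\tfrac38-\tfrac19-\tfrac1{16}>0.7 .$$

By the Azuma–Hoeffding inequality, the stage fails with probability at most $e^{-0.08n_k}$.

Put $j=k_f-k+1$ and $r=r_{k_f+1}$, so that $r_k=(4/3)^jr$. If the first failure is at stage $k$, the final error is at most $2r_k$. The mean square error in $x$ is thus at most

$$r^2\Big[1+4\sum_{j\ge1}\big(\tfrac{16}{9}e^{-1.2}\big)^j\Big]<(2.37\,r)^2 .$$

The total exposure is at most

$$\frac{30}{s_{\min}r}\sum_{j\ge1}j\,(3/4)^j=\frac{360}{s_{\min}r}.$$

There are $O(\log^2T)$ shots, each with bounded overhead. The starting interval, constructed below, takes time $o(T)$ and fails with probability $o(T^{-2})$. We may therefore take $r=(360+o(1))/(s_{\min}T)$, and choose $k_f$ so that $3r_0/4<r_1\le r_0$. Multiplying the error by $L$ and using $2.37\times360<860$ proves Eq. (5). ∎

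### Starting interval

This step is crude and inefficient. Its only purpose is to make Theorem 2 independent of any prior estimate.

With the dressing off, prepare $|\acute0\rangle$, expose it for a time $t_0$, and test whether the ion has left this state. Let $\Lambda=q+g_{\max}+\max|\varepsilon|$, which bounds the norm of the triplet block of $K$. The energy variance in $|\acute0\rangle$ is $g^2$ for every $\varepsilon$. Apply $z^2/2-z^4/24\le1-\cos z\le z^2/2$ to the spectral expansion of the leaving probability $Q$. This gives

$$g^2\big(1-\Lambda^2t_0^2/3\big)\le Q/t_0^2\le g^2 .$$

Set $c=qr_0/4$, $t_0^2=3c/(g_{\max}\Lambda)^2$ and $\eta_0=\min(1/16,ct_0^2)$. Take $N_0=\lceil\sqrt{qT}\rceil$ shots and divide the observed leaving frequency by $t_0^2$. The result estimates $g^2$ within $3c$, except with probability $2\exp(-2N_0c^2t_0^4)$.

Since $d(g^2)/dx=2x-q\ge q$, this locates $x$ within $3r_0/4$. Center an interval of half-width $r_1$ on the estimate, and shift it into $I$ if needed.

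## Data availability

No experiment or simulation was performed. The numbers above are evaluations of the stated formulas or are quoted from Ref. [5].

## Supplemental Information

### Supplementary Note 1: Hamiltonian and proof of Theorem 1

Write $F_z=|1\rangle\langle1|-|-1\rangle\langle-1|$ and $\omega_\pm=\omega_{\acute0}-\omega_0-\nu\pm\omega_{\rm tg}$. The near-resonant couplings are

$$a\cos(\omega_{\rm tg}t+\phi)\big(|1\rangle\langle\acute0|+|\acute0\rangle\langle-1|\big)+\sum_\pm(\pm\Omega)\cos(\omega_\pm t\pm\phi)\,|\pm1\rangle\langle0|+{\rm H.c.}$$

Move to the frame in which $|\acute0\rangle$, $|\pm1\rangle$ and $|0\rangle$ rotate with the phases $\omega_{\acute0}t$, $\omega_{\acute0}t\pm(\omega_{\rm tg}t+\phi)$ and $(\omega_0+\nu)t$. The rotating-wave approximation gives

$$H=-qF_z^2-\nu|0\rangle\langle0|+\varepsilon F_z+\big(g|B\rangle\langle\acute0|+m|D\rangle\langle0|+{\rm H.c.}\big).$$

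We have $F_z=|B\rangle\langle D|+{\rm H.c.}$, so reversing the signs of $|B\rangle$ and $|0\rangle$ gives $H=-K$. We write the evolution as $e^{-iKt}$. The true evolution is its complex conjugate, which only reverses the sign of $\theta$.

Let $o_+>\nu$ and $o_-<q$ be the roots of $(\lambda-\nu)(\lambda-q)=m^2$. Since $g^2=x(x-q)$, the characteristic polynomial of $K$ is

$$p(\lambda)=(\lambda-x)(\lambda+x-q)(\lambda-o_+)(\lambda-o_-)-\varepsilon^2\lambda(\lambda-\nu). \tag{S1}$$

In particular,

$$p(\nu)=m^2(x-\nu)(x+\nu-q),\qquad p(x)=-\varepsilon^2x(x-\nu).$$

Suppose $x>\nu$. At $\varepsilon=0$ exactly two eigenvalues, $x$ and $o_+$, exceed $\nu$. Because $p(\nu)\neq0$ for all $\varepsilon$, this count never changes, so $\lambda_*>\nu$. For $\varepsilon\ne0$ we have $p(x)<0$. An odd number of eigenvalues then exceed $x$, hence exactly one, and $\lambda_*<x$.

Suppose $x<\nu$. Now exactly one eigenvalue exceeds $\nu$ for all $\varepsilon$, so $\lambda_*<\nu$. For $\varepsilon\ne0$ we have $p(x)>0$. An even number of eigenvalues then exceed $x$, hence at least two, and $\lambda_*>x$.

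Continuity gives the non-strict bound by $x$ at $\varepsilon=0$, and gives $\lambda_*=\nu$ at $x=\nu$. Finally, $m^2=q\nu$ implies $o_-=0$ and $o_+=\nu+q$, so $p(0)=0$. ∎

With a phase error $\chi$, the MW field couples $|0\rangle$ to $u=m(\cos\chi|D\rangle\pm i\sin\chi|B\rangle)$. If $K_F$ is the triplet block of $K$, then

$$p(\nu)=-u^\dagger\operatorname{adj}(\nu-K_F)\,u=m^2\big[g^2\cos^2\chi-\nu(\nu-q)\big].$$

This is the null condition quoted in the Discussion.

### Supplementary Note 2: Imperfectly matched states

**Lemma.** *Let $U=U_n\cdots U_1$ be a product of unitaries. Suppose that, for $j=1,2$, each $U_k$ has a unit eigenvector with eigenvalue $e^{-i\varphi_{jk}}$ and squared overlap at least $1-\mu^2$ with $f_j$. Let $\Phi=\sum_k(\varphi_{1k}-\varphi_{2k})$. Then an ideal shot with a random sign succeeds with probability within $8n^2\mu^2$ of $[1+\cos(\Phi-\theta)]/2$.*

*Proof.* Fix $j$ and put $W_k=e^{i\varphi_{jk}}U_k$. Both $W_k-1$ and its adjoint annihilate the given eigenvector. Hence

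$$\|(W_k-1)f_j\|\le2\mu,\qquad\|(W_k^\dagger-1)f_j\|\le2\mu,\qquad|\langle f_j|W_k-1|f_j\rangle|\le2\mu^2 .$$

For $W=W_n\cdots W_1$, use the expansion $W-1=\sum_kW_n\cdots W_{k+1}(W_k-1)$. It gives $\|(W-1)f_j\|\le2n\mu$ and

$$|\langle f_j|W-1|f_j\rangle|\le\sum_k\big[2\mu^2+4(n-k)\mu^2\big]=2n^2\mu^2 .$$

Writing $U_{jl}=\langle f_j|U|f_l\rangle$, the success amplitude is $A\pm A'$, with

$$A=\tfrac12(U_{11}+e^{-i\theta}U_{22}),\qquad A'=\tfrac12(U_{12}+e^{-i\theta}U_{21}).$$

Averaging over the sign gives $|A|^2+|A'|^2$. The first term is within $4n^2\mu^2$ of the stated value, and the second is at most $4n^2\mu^2$. ∎

### Supplementary Note 3: Proof of Proposition 1

Put $h_\nu=(\nu-q)/2$ and $S=\sqrt{h_\nu^2+\hat m^2}$. The nominal eigenvalues are $o_+>\nu>o_->q-\nu$. The successive gaps are

$$S-h_\nu,\qquad S+h_\nu,\qquad q+3h_\nu-S\ge q-\hat m\ge\hat m .$$

The first is the smallest and decreases with $\nu$. All gaps are therefore at least $\Gamma$.

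First change $\hat g$ to $g$. The eigenvalues move by at most $\Gamma/10$, so the gaps remain at least $4\Gamma/5$, and the second largest eigenvalue becomes $x$. Only the eigenvectors in the plane of $|\acute0\rangle$ and $|B\rangle$ change. Their mixing angle is $\frac12\arctan(2g/q)$, so they rotate by at most $|g-\hat g|/q\le1/50$.

Next switch on $\varepsilon$ and $m-\hat m$, a perturbation of norm $b\le\Gamma/70$. An unperturbed eigenvector with eigenvalue $\lambda'$ satisfies $\|(K-\lambda')v\|\le b$. By Weyl's inequality, the other three eigenvalues of $K$ are at least $4\Gamma/5-b$ from $\lambda'$. The sine of the angle between $v$ and the corresponding eigenvector of $K$ is thus at most $b/(4\Gamma/5-b)\le1/55$.

Apply the Lemma with $n=3$, $U_k=C^{1-k}e^{-iKt/3}C^{k-1}$ and $\mu=1/50+1/55$. The error is $72\mu^2<1/9$, and $\Phi$ is given by Eq. (4).

It remains to bound $\kappa$. At $\lambda=\lambda_*$, Eq. (S1) reads

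$$x-\lambda_*=\zeta\,(\lambda_*-\nu),\qquad\zeta=\frac{\varepsilon^2\lambda_*}{(\lambda_*+x-q)(o_+-\lambda_*)(\lambda_*-o_-)} . \tag{S2}$$

Each of the last two factors in the denominator is at least $4\Gamma/5-2b\ge54\Gamma/70$. Also $0<\lambda_*<\lambda_*+x-q$. Hence $0\le\zeta\le54^{-2}$, and $\kappa=1/(1+\zeta)$ lies in the required range.

The stated $r_0$ follows from $dg/dx\le L/\sqrt2$. ∎

### Supplementary Note 4: Proof of Proposition 2

Put $y=\lambda_*-\nu$. By Theorem 1, $|y|\le|x-\nu|\le\min(q,\nu-q)/50$. With $o_-=0$ and $o_+=\nu+q$, Eq. (S2) becomes

$$x-\nu=y\,(1+\zeta),\qquad\zeta=\frac{\varepsilon^2}{(\lambda_*+x-q)(q-y)} .$$

The two factors in the denominator are within 2% of $2\nu-q$ and $q$, and $\varepsilon$ is within 4% of $\Delta$. The ratio of $\zeta$ to $\Delta^2/[q(2\nu-q)]$ therefore lies between $(0.96/1.02)^2$ and $(1.04/0.98)^2$. It follows that $\kappa=1/[s(1+\zeta)]\in[0.88,1.14]$.

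Direct substitution shows that the eigenvectors for $0$ and $\lambda_*$ are

$$v_0\propto\Big(-\frac\varepsilon g,\;0,\;1,\;-\frac m\nu\Big),\qquad v_*\propto\Big(g,\;\lambda_*,\;-\frac{\varepsilon y}{q-y},\;-\frac{\varepsilon m}{q-y}\Big).$$

Multiplying the components of a vector by positive factors $c_i$ rotates it by at most $\frac12\ln(\max c_i/\min c_i)$. Indeed, along the path $c_i^\tau$, $0\le\tau\le1$, the angular speed is a standard deviation of the numbers $\ln c_i$, which is at most half their range.

The ratios $g/\hat g$, $\lambda_*/\nu$ and $(q-y)/q$ are all within 2% of one. So $v_0$ is within an angle $0.031$ of $f_2$. Dropping the third component of $v_*$ rotates it by at most $|y|/m\le0.02$. Rescaling the remaining components to their nominal values rotates it by at most $0.041$.

The Lemma with $n=1$ and $\mu=0.061$ gives an error below $1/9$, with $\Phi=(\nu+y)t$. ∎

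As $\Delta\to\infty$, the vector $v_0$ aligns with $|\acute0\rangle$, and the angle between $v_*$ and the axis of $|0\rangle$ is at most $0.02+o(1)$. For large $\Delta$, the Lemma therefore applies with $f_1=|0\rangle$ and $f_2=|\acute0\rangle$. All pulses then act on the clock transition, which $\varepsilon$ does not shift. Strong noise thus does not force a large pulse error $\eta$.

### Supplementary Note 5: Precision analysis

**Two-point bound.** We use Le Cam's two-point method. Let $P_0,P_1$ be the distributions of the complete record at amplitudes $a$ and $a+d$, and let $\mathcal B=\int\sqrt{P_0P_1}$. Minimizing the average of the two squared errors at each record, and then using the Cauchy–Schwarz inequality, gives

$$\delta^2\ge\frac{d^2}{2}\int\frac{P_0P_1}{P_0+P_1}\ge\frac{d^2}{4}\,\mathcal B^2. \tag{S3}$$

Since $\|\partial_aH\|=1/\sqrt2$, the angle between the two purified states of any protocol grows at a rate of at most $d/\sqrt2$. Hence $\mathcal B\ge\cos(dT/\sqrt2)$. Taking $d=\pi/(2\sqrt2\,T)$ proves the converse in Theorem 2.

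**Quasi-energies under resonant dressing.** The rotating-wave Hamiltonian of Ref. [5], with a magnetic offset $\varepsilon$ added, is $\varepsilon F_z+M+M^\dagger$, where

$$M(t)=\tfrac\Omega2\big(|1\rangle+|-1\rangle\big)\langle0|+\tfrac a2\big(|1\rangle+e^{-2iqt}|-1\rangle\big)\langle\acute0| .$$

Its period is $\tau=\pi/q$. Fix $a>0$ and let $W(\varepsilon)$ be the propagator over one period. The eigenvalues $e^{-i\vartheta_j(\varepsilon)}$ and projections $\Pi_j(\varepsilon)$ of an analytic unitary family can be chosen analytic on the real line [15]. We claim that no difference $\vartheta_j-\vartheta_k$ with $j\ne k$ is constant.

Transform with $e^{Z(t)}$, where $Z=(F_zM-M^\dagger F_z)/\varepsilon$. This operator is periodic and anti-Hermitian, and $[Z,\varepsilon F_z]=-M-M^\dagger$. The new Hamiltonian is

$$\varepsilon F_z+\tfrac12[Z,M+M^\dagger]+i\dot Z+O(\varepsilon^{-2}).$$

On the span of $|0\rangle$ and $|\acute0\rangle$, the term of order $1/\varepsilon$ is $-M^\dagger F_zM/\varepsilon$. Its time average has zero diagonal and an off-diagonal entry of modulus $a\Omega/(4\varepsilon)$.

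Let $\varepsilon\to\infty$ with $\varepsilon\tau\equiv\beta\pmod{2\pi}$ and $\beta\notin\pi\mathbb Z$. First-order degenerate perturbation theory gives the four eigenvalues of $W$ as

$$e^{\pm i\beta}+O(\varepsilon^{-1}),\qquad1\pm\frac{i\tau a\Omega}{4\varepsilon}+O(\varepsilon^{-2}).$$

They are distinct for large $\varepsilon$, so no ratio of two of them is identically one. Any other constant ratio would have to equal $e^{\pm i\beta}$ or $e^{\pm2i\beta}$ for every such $\beta$, which is impossible. This proves the claim.

**Proof of Theorem 3.** Fix $\gamma>0$ and $0<u<1$. Take $a=a_{\min}$ and $d=\gamma/T$. We treat long and short shots separately.

*Long shots*, with $uT<t\le T$. Write the propagator as $XW^nY$, where $X$ and $Y$ each cover less than one period. Changing $a$ to $a+d$ changes $X$ and $Y$ by $O(d)$. By the claim and analyticity, $W$ has simple spectrum for almost every $\varepsilon$. For each such $\varepsilon$,

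$$W_{a+d}^n=\sum_je^{-in(\vartheta_j+d\,\partial_a\vartheta_j)}\,\Pi_j+o(1),$$

uniformly in $n\le T/\tau$. Let $w$ be the noise density and $\rho$ the initial state. By dominated convergence, the averaged final state is, up to $o(1)$,

$$\sum_{j,k}\int w(\varepsilon)\,e^{-in(\vartheta_j-\vartheta_k)}\,e^{-ind\,\partial_a(\vartheta_j-\vartheta_k)}\,X\Pi_jY\rho\,Y^\dagger\Pi_kX^\dagger\,d\varepsilon .$$

The terms with $j=k$ do not depend on $d$. For $j\ne k$, the phase $\vartheta_j-\vartheta_k$ is analytic and nonconstant. Changing variables on its intervals of monotonicity, the Riemann–Lebesgue lemma shows that these terms vanish as $n\to\infty$.

The convergence is uniform. Apart from the fast phase, the integrand depends continuously in $L^1$ on $nd$, $\rho$ and the start and end times modulo $\tau$, and these range over a compact set. The outcome distributions of a long shot at $a$ and $a+d$ therefore differ by $o(1)$ in total variation. There are at most $1/u$ long shots.

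*Short shots*, with $t\le uT$. The overlap $\mathcal B_i$ of the two outcome distributions of such a shot is at least $1-d^2t^2/4$. This holds at fixed $\varepsilon$ by the angle bound, and averaging over $\varepsilon$ can only increase the overlap. Along any history, the deficits $1-\mathcal B_i$ of these shots sum to at most $\gamma^2u/4$.

By backward induction over the shots, $\mathcal B$ is at least the infimum over histories of $\prod_i\mathcal B_i$. Hence $\liminf_{T\to\infty}\mathcal B\ge1-\gamma^2u/4$. Letting $u\to0$ gives $\mathcal B\to1$, and Eq. (S3) then gives $\liminf T\delta(T)\ge\gamma/2$. Since $\gamma$ is arbitrary, $T\delta(T)\to\infty$. ∎
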